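# Eliminating maxima, sums and conditional aggregation in sparse relational networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koponen and Weitkämper proved that continuous aggregation functions can be asymptotically eliminated over networks defined with such functions. We extend their theorem to a logic that also has first-order quantifiers, maxima, unnormalised sums, and aggregation over sparse definable sets. The new operations act on a designated core of relations. They may occur both in queries and in the probabilities that define the network. The hypothesis is that no sum of decay exponents of the core is an integer. This is vacuous in the original setting, and it is the exact condition on a set of exponents for a convergence law. We also obtain concentration of unbounded statistics and convergence conditional on polynomially rare evidence.

## 1. Introduction

A relational network generates a random structure on $[n]$ one relation at a time. Given $R_1,\dots,R_{j-1}$, the atoms $R_j(\bar a)$ hold independently with probabilities $\theta_j(\bar a)$, where $\theta_j$ is a real-valued formula in the earlier relations.

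Koponen and Weitkämper [KW, Theorem 5.11] treat the logic $coPLA^+$, which uses continuous aggregation functions. If the $\theta_j$ and a query $\varphi$ lie in this logic, then $\varphi$ is asymptotically equivalent to an aggregation-free formula, and the probabilities of atomic types converge. Their networks may be sparse. Their logic, however, has no maximum, no existential quantifier and no average over the neighbours of a vertex.

### Best previous results

* **Networks.** Maxima can be eliminated over noncritical lifted Bayesian networks, which are dense [KW1]. An abstract elimination criterion is given in [KW2]. It is applied in [K, KT] to aggregation conditioned on a deterministic base structure, with maxima allowed only under stronger hypotheses on the network.
* **Erdős–Rényi graphs.** For $0<\alpha<1$, the graph $G(n,n^{-\alpha})$ has a first-order zero-one law if $\alpha$ is irrational, and no convergence law if $\alpha$ is rational [SS]. For irrational $\alpha$, Lynch showed that the probability of a sentence is asymptotic to some $cn^{-\beta}$ or is superpolynomially small; see [Sh2]. Logics with averages were treated in [ABCF, ABL].
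* **Aggregates on sparse graphs.** The strongest result I know is that of Benedikt and Zhukovskii [BZ]. For $G(n,n^{-\alpha})$ with $\alpha$ irrational, they prove convergence for terms with averages, local averages and maxima, and concentration for terms with sums.
* **Several sparse relations.** Baldwin and Shelah [BS] treat first-order logic with independent relations. Shelah [Sh1] gives a framework in which first-order zero-one laws survive further random expansions under an irrationality condition.

### What is new

Theorem 1 contains the theorem of [KW] as the case of an empty core. It also carries the convergence and concentration in probability of [BZ] from one Erdős–Rényi graph to networks of dependent sparse relations of any arity. Degrees, path counts, local averages or stages of PageRank in one layer may determine the probabilities in the next. Arbitrary $coPLA^+$ layers may be added on top, with no arithmetic hypothesis. The convergence law also holds conditionally on polynomially rare evidence.

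Theorem 2 gives an explicit criterion for the hypothesis. Theorem 3 shows that the hypothesis is sharp.

The proofs are self-contained. Predimension, closure and safe extensions come from [SS, BS, Sp], and proceeding one expansion at a time follows [Sh1, KW]. The main step is to count closed extensions up to a factor $1+o(1)$ when the probability of an atom depends on the closure type of its tuple in earlier layers. This precision lets the counts be used as probabilities in the next layer.

## 2. Definitions and results

Fix a signature $\sigma=\{R_1,\dots,R_L\}$ with arities $r_j\ge1$, and a **core** $\sigma_0=\{R_1,\dots,R_h\}$, where $0\le h\le L$.

We write $x_n\sim y_n$ for $x_n=(1+o(1))y_n$. Thus $x_n\sim0$ means that $x_n=0$ for large $n$.

### Connectives and aggregation functions

Let $\mathfrak M$ consist of the sequences
$$m(n)=c\,n^{\gamma}(\log n)^{\beta_1}(\log\log n)^{\beta_2}\cdots,$$
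with $c>0$, real exponents and finitely many factors. Put $\deg m=\gamma$ and $\mathfrak M_0=\mathfrak M\cup\{0\}$. The set $\mathfrak M$ is a multiplicative group. Each member has a limit in $[0,\infty]$ and equals $n^{\deg m+o(1)}$.

A function $H:[0,\infty)^q\to[0,\infty)$ is a **tame connective** if for all $m_1,\dots,m_q\in\mathfrak M_0$ there is $m\in\mathfrak M_0$ such that
$$x_{j,n}\sim m_j(n)\text{ for all }j\quad\Longrightarrow\quad H(x_{1,n},\dots,x_{q,n})\sim m(n).$$
Examples are
$$x+y,\quad xy,\quad \max(x,y),\quad\min(x,y),\quad \mathbf 1_{x=0},\quad\log(1+x),\quad x^\gamma\ \ (\gamma\in\mathbb R,\ 0^\gamma:=0). \tag{$*$}$$
Every continuous function $[0,\infty]\to(0,\infty)$ is also tame.

An **aggregation function** $F$ assigns a number in $[0,1]$ to each finite nonempty list of points of $[0,1]^q$, independently of their order. A sequence of lists is **clustered**, with centres $c_1,\dots,c_J$, if each list is divided into $J$ possibly empty groups and all points of group $j$ are within $o(1)$ of $c_j$.

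We call $F$ **continuous** if:

1. it is continuous on lists of each fixed length; and
2. it converges on every clustered sequence whose length tends to infinity and whose group proportions converge, with a limit depending only on the centres and limiting proportions.

The continuous (strongly admissible) functions of [KW] have these properties. To see this, pass to subsequences of strictly increasing length in their definition. Examples are the arithmetic mean and $\mathrm{length}^{-\beta}$.

We call $F$ **tame** if it converges on every clustered sequence whose group sizes are asymptotic to members of $\mathfrak M$. By interleaving two sequences, the limit depends only on the centres and these members. Maximum and minimum are tame.

### The logic

**Terms** take values in $[0,\infty)$ and **formulas** take values in $[0,1]$. They are defined by simultaneous recursion. A formula is **core** if it uses only relation symbols from $\sigma_0$.

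The terms are:

* **(T1)** constants $c\ge0$ and atomic $\sigma_0$-formulas, including equalities;
* **(T2)** $H(s_1,\dots,s_q)$, for terms $s_j$ and a tame connective $H$;
* **(T3)** $\sum_y s$, $\max_y s$ and $\min_y s$, for a term $s$;
* **(T4)** $c+\varphi$, for $c>0$ and a core formula $\varphi$.

The formulas are:

* **(F1)** constants in $[0,1]$ and atomic $\sigma$-formulas;
* **(F2)** continuous functions $[0,1]^q\to[0,1]$ applied to formulas;
* **(F3)** $s/(1+s)$, for a term $s$;
* **(F4)** $F(\varphi_1,\dots,\varphi_q:\bar y:\chi)$, where $\chi(\bar x,\bar y)$ is a first-order $\sigma_0$-formula, and either $F$ is continuous, or $F$ is tame and all $\varphi_j$ are core.

In (F4), $F$ is applied to the list of vectors $(\varphi_j(\bar a,\bar b))_{j\le q}$ over all $\bar b$ satisfying $\chi(\bar a,\bar b)$. The value is $0$ if the list is empty.

Every $coPLA^+(\sigma)$-formula is a formula. Every first-order $\sigma_0$-formula is a term built by (T1)–(T3), and so is $n=\sum_y1$.

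### Networks and exponents

A **network** specifies, for each $j$, a $[0,1]$-valued expression $\theta_j(x_1,\dots,x_{r_j})$ in $R_1,\dots,R_{j-1}$.

* For $j\le h$, both $\theta_j$ and $1-\theta_j$ must be given by terms.
* For $j>h$, $\theta_j$ may be any formula.

The relations are sampled as in the introduction. Permitted core probabilities include $\min(\frac12,s)$ and $s/(1+s)$ for any term $s$. They also include first-order formulas, core formulas with values in $[\varepsilon,1-\varepsilon]$, and first-order case distinctions among these.

Fix $C\ge0$. A sequence of events is **negligible** if its probability is $o(n^{-C})$. A statement holds **typically** if it holds outside a negligible event, with all its $o(1)$ terms bounded by one deterministic sequence tending to $0$. The case $C=0$ is the usual "with high probability".

A number $w>0$ is an **exponent** of the network if, for some $j\le h$ and every $\varepsilon>0$, the event
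$$\exists\bar a:\quad n^{-w-\varepsilon}\le\min\big(\theta_j(\bar a),1-\theta_j(\bar a)\big)\le n^{-w+\varepsilon}$$
is not negligible. A set of positive reals is **non-resonant** if no nonempty finite sum of its members, with repetitions allowed, is an integer.

**Theorem 1.** *Suppose that the exponents of a network form a non-resonant set.*

**(A) Elimination.** *For every formula $\varphi(\bar x)$ there are finitely many first-order formulas $\psi_j(\bar x)$ that partition the tuples, and constants $c_j$, such that typically*
$$\varphi(\bar a)=c_j+o(1)\qquad\text{for all }j\text{ and all }\bar a\text{ satisfying }\psi_j.$$
*Thus $\varphi$ is asymptotically equivalent to $\bigwedge_j(\psi_j\to c_j)$. If there are no exponents, the $\psi_j$ can be taken quantifier-free.*

**(B) Concentration.** *For every term $s(\bar x)$ there are such a partition and $m_j\in\mathfrak M_0$ such that typically $s(\bar a)=(1+o(1))m_j(n)$ for all $j$ and all $\bar a$ satisfying $\psi_j$.*

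**(C) Sentences.** *Every formula without free variables converges in probability to a constant. Every term without free variables equals $(1+o(1))m(n)$ with probability tending to $1$, for some $m\in\mathfrak M_0$.*

**(D) Conditional convergence.** *Let $\bar a$ be a fixed tuple and $\chi(\bar x)$ a first-order $\sigma_0$-formula such that $\chi(\bar a)$ is not negligible. Then $\mathbb P(\chi(\bar a))\sim m(n)$ for some $m\in\mathfrak M$. For every formula $\varphi$, the law of $\varphi(\bar a)$ given $\chi(\bar a)$ converges weakly to a finitely supported law.*

If $h=0$, there are no exponents and every $coPLA^+$-network is allowed. Part (A), together with (D) for $\chi=\top$, then gives [KW, Theorem 5.11] and its convergence corollary.

To obtain $G(n,n^{-\alpha})$ for large $n$, give a binary relation $R$ probability $\min(\frac12,n^{-\alpha/2})$. Define the edges by $x\ne y\wedge R(x,y)\wedge R(y,x)$. Non-resonance then says that $\alpha$ is irrational.

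For a field $\mathbb K\subseteq\mathbb R$, a **$\mathbb K$-term** is a term whose tame connectives come from $(*)$, with all powers $\gamma\in\mathbb K$.

**Theorem 2.** *Suppose that each core probability has one of two forms:*

* *$\theta_j$ takes values in $\{0,1\}\cup[\varepsilon,1-\varepsilon]$ for some $\varepsilon>0$; or*
* *$\theta_j=\min(\frac12,n^{-\alpha_j}s_j)$ for a $\mathbb K$-term $s_j$.*

*If $1$ and the $\alpha_j$ are linearly independent over $\mathbb K$, then Theorem 1 applies for every $C$.*

For fixed $s_j$ the field can be chosen countable, so this covers Lebesgue-almost every choice of the $\alpha_j$.

For example, take three binary relations with the following probabilities, each capped at $\frac12$:
$$\theta_1=n^{-\alpha_1},\qquad \theta_2=n^{-\alpha_2}\sum_zR_1(x,z)R_1(z,y),\qquad \theta_3=n^{-\alpha_3}\sum_zR_2(z,y).$$
This is a sparse digraph, followed by triadic closure and then attachment proportional to degree. Theorem 1 applies whenever $1,\alpha_1,\alpha_2,\alpha_3$ are linearly independent over $\mathbb Q$.

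**Theorem 3.** *If $W\subseteq(0,\infty)$ is resonant, there is a network with $\sigma_0=\sigma$ and all exponents in $W$, and a first-order sentence whose probability has lower limit $0$ and upper limit $1$.*

Consequently, all networks with exponents in $W$ satisfy a convergence law if and only if $W$ is non-resonant.

## 3. Closed sets and types

Suppose that each layer $j\le i$ has a finite set of colours. Each colour $\kappa$ has a **cost** $w(\kappa)\ge0$, and the positive costs are non-resonant.

A **structure of level $i$** is a finite set $P$ with a colour $\kappa_j(\bar a)$ for each $j\le i$ and $\bar a\in P^{r_j}$. Subsets carry the induced structure. An embedding is an injection that preserves colours. A structure of level $0$ is a bare set.

For $X\subseteq P$, let $e(X)$ be the total cost of all tuples from $X$ in all layers. Put
$$\delta(X)=|X|-e(X),\qquad\delta(Y/X)=\delta(X\cup Y)-\delta(X).$$
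Since costs are nonnegative,
$$\delta(Y/X)\le\delta(Y/X\cap Y).\tag1$$
Only finitely many sums of costs lie below any given bound, and none is a positive integer. So for each $k$ there is $\zeta_k>0$, independent of $P$, with
$$|\delta(Y/X)|\ge\zeta_k\qquad\text{whenever }1\le|Y\setminus X|\le k.\tag2$$

A set $X$ is **$k$-closed** in $P$ if $\delta(Y/X)\ge0$ whenever $|Y\setminus X|\le k$. By (2), the inequality is strict unless $Y\subseteq X$. An embedding is $k$-closed if its image is.

**Lemma 1.**

(a) *Every $X\subseteq P$ has a least $k$-closed superset $\mathrm{cl}_k(X)$.*

(b) *Let $X$ be $k$-closed in $P$ and $Y\subseteq X$. Then $Y$ is $k$-closed in $X$ if and only if it is $k$-closed in $P$. Hence $\mathrm{cl}_k(Y)$ is the same in $X$ and in $P$.*

(c) *A $k$-closed set is $k'$-closed for $k'\le k$, and remains so in reducts to lower levels.*

*Proof.* If $X$ is $k$-closed in $P$ and $Y\subseteq P$, then $X\cap Y$ is $k$-closed in $Y$. Indeed, for $X\cap Y\subseteq Z\subseteq Y$ with $|Z\setminus X|\le k$, (1) gives $\delta(Z/X\cap Y)\ge\delta(Z/X)\ge0$.

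Next let $Y$ be $k$-closed in $X$, and $X$ in $P$. For $Z\supseteq Y$ with $|Z\setminus Y|\le k$,
$$\delta(Z/Y)=\delta(Z/Z\cap X)+\delta(Z\cap X/Y)\ge\delta(Z/X)+\delta(Z\cap X/Y)\ge0.$$
These two facts give (b). They also show that intersections of $k$-closed sets are $k$-closed, which gives (a). Dropping layers can only increase $\delta(Y/X)$, which gives (c). ∎

The **$k$-type** $\mathrm{tp}_k(\bar a)$ is the isomorphism type of $(\mathrm{cl}_k(\bar a),\bar a)$. By Lemma 1, it determines the $k'$-types of all tuples of entries of $\bar a$, for $k'\le k$, at the same and all lower levels.

For a $k$-type $u=(B,\bar x)$, let $\mathrm{Aut}\,u$ be the group of automorphisms of $B$ that fix $\bar x$. Lemma 1(b) gives
$$\#\{k\text{-closed embeddings }f:B\to P\text{ with }f(\bar x)=\bar a\}=|\mathrm{Aut}\,u|\cdot\mathbf 1[\mathrm{tp}_k(\bar a)=u].\tag3$$
Being $k$-closed is a universal condition on the colours involving at most $k$ further elements. Thus (3) shows that "$\mathrm{tp}_k(\bar x)=u$" is first-order definable from the colours.

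## 4. Counting in layered models

A **layered model of level $i$** consists of the following data.

There are integers $1=k_0\le k_1\le\dots\le k_i$. Layer $j$ has two *exceptional* colours $(\bot,0)$ and $(\bot,1)$ of cost $0$. It also has finitely many *ordinary* colours $(t,v)$, where $v\in\{0,1\}$ and $t$ is a $k_j$-type of an $r_j$-tuple at level $j-1$. Each ordinary colour has a **likelihood** $\lambda(t,v)$:

* for $j\le h$, it lies in $\mathfrak M$ and the cost is $-\deg\lambda(t,v)\ge0$;
* for $j>h$, it is a constant in $[0,1]$ and the cost is $0$.

The positive costs are non-resonant. Finally, there are random structures $M_0=[n],M_1,\dots,M_i$, each adding one layer to the previous one, with two properties.

* **(L1)** Given $M_{j-1}$, the colours $\kappa_j(\bar a)$ are independent. An ordinary colour $(t,v)$ has probability $0$ unless $\bar a$ has $k_j$-type $t$ in $M_{j-1}$. In that case its probability is $(1+o(1))\lambda(t,v)$ for $j\le h$, and $\lambda(t,v)+o(1)$ for $j>h$. The errors are uniform in $\bar a$ and $M_{j-1}$.
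* **(L2)** Typically no exceptional colour occurs.

Fix such a model. In this section a prime refers to the reduct to level $i-1$.

Every colour $\kappa$ has conditional probability at most $n^{-w(\kappa)+o(1)}$. Exposing the layers in order, we obtain for every fixed structure $B$ and every injection $f:B\to[n]$
$$\mathbb P(f\text{ embeds }B\text{ in }M_i)\le n^{-e(B)+o(1)}.\tag4$$

**Lemma 2 (bounded closures).** *For all $k,r$ there is $K$ such that typically $|\mathrm{cl}_k(X)|\le K$ for all $X\subseteq M_i$ with $|X|\le r$. Moreover, $\mathrm{cl}_k(\emptyset)=\emptyset$ with probability tending to $1$.*

*Proof.* Start with $X$. While the current set is not $k$-closed, add at most $k$ elements so that $\delta$ drops by at least $\zeta_k$. Let $J=\lceil(r+C+1)/\zeta_k\rceil$ and $K=r+Jk$. If $J$ steps are possible, we obtain a set of size at most $K$ with $\delta\le-C-1$.

By (4), $M_i$ contains a given $B$ with probability at most $n^{\delta(B)+o(1)}$. The existence of such a set is therefore negligible. So typically the process stops at a $k$-closed set of size at most $K$. The same bound shows that, with probability tending to $1$, no set of size at most $k$ has $\delta<0$. ∎

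For $A\subseteq B$ put
$$d(B/A)=\max_{A\subseteq Y\subseteq B}\delta(B/Y)\ge0.$$
A **$B$-extension** of an injection $g:A\to[n]$ is an injection $f:B\to[n]$ that extends $g$ and preserves the colours of all tuples not contained in $A$.

**Lemma 3 (upper bound).** *For all $A\subseteq B$ and $\eta>0$, typically every injection $g:A\to[n]$ has at most $n^{d(B/A)+\eta}$ $B$-extensions in $M_i$.*

*Proof.* We use induction on $i$. The case $i=0$ is trivial.

Let $e_i(B/Y)$ be the cost in layer $i$ of the tuples from $B$ that are not contained in $Y$. Then $\delta(B/Y)=\delta'(B/Y)-e_i(B/Y)$. Since $e_i(B/Y)$ decreases as $Y$ grows,
$$d'(B/Y)-e_i(B/Y)\le d(B/Y).\tag5$$

Condition on an $M_{i-1}$ in which the conclusion holds, with this $\eta$, for all pairs $Y\subseteq B'$. Fix $g$ and any set $\mathcal F$ of its $B'$-extensions. For $f\in\mathcal F$, let $I_f$ indicate that $f$ is a $B$-extension in $M_i$.

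For a fixed $p$ and a sequence $f_1,\dots,f_p\in\mathcal F$, put
$$Y_j=f_j^{-1}\big(g(A)\cup f_1(B)\cup\dots\cup f_{j-1}(B)\big)\supseteq A.$$
Let $J_j$ indicate that $f_j$ preserves the layer-$i$ colours of the tuples not contained in $Y_j$. The $J_j$ depend on disjoint sets of tuples, so they are independent. Also
$$I_{f_j}\le J_j,\qquad\mathbb EJ_j\le n^{-e_i(B/Y_j)+o(1)}.$$

Given $f_1,\dots,f_{j-1}$ and the set $Y_j$, there are $O(1)$ choices for $f_j|_{Y_j}$. Each has at most $n^{d'(B/Y_j)+\eta}$ completions in $\mathcal F$. So by (5), summing over the sequences with prescribed $Y_1,\dots,Y_p$ gives, for large $n$,
$$\sum_{f_1,\dots,f_p}\ \prod_{j=1}^p\mathbb EJ_j\ \le\ \prod_{j=1}^pn^{d(B/Y_j)+2\eta}.\tag6$$

Now take all $B'$-extensions of $g$ as $\mathcal F$, and put $N=\sum_fI_f$. By (6), $\mathbb EN^p=O(n^{p(d(B/A)+2\eta)})$. Markov's inequality gives
$$\mathbb P(N>n^{d(B/A)+3\eta})=O(n^{-p\eta}).$$
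Choose $p$ with $p\eta>|A|+C$ and take a union bound over $g$. As $\eta$ was arbitrary, the lemma follows. ∎

Call a structure **legal** if it has no exceptional colour and the first component of each $\kappa_j(\bar b)$ is the $k_j$-type of $\bar b$ in the structure's own reduct to level $j-1$. Typically $M_i$ is legal. Reducts of legal structures are legal. By Lemma 1, so are their $k$-closed subsets for $k\ge k_i$.

For legal $B$ and $A\subseteq B$, define
$$\Lambda_j=\prod_{\bar b\in B^{r_j}\setminus A^{r_j}}\lambda(\kappa_j(\bar b)),\qquad
\mu(B/A)=n^{|B\setminus A|}\prod_{j\le\min(i,h)}\Lambda_j,\qquad
\pi(B/A)=\prod_{h<j\le i}\Lambda_j.$$
Then $\mu(B/A)\in\mathfrak M$ has degree $\delta(B/A)$. The number $\pi(B/A)$ is a constant in $[0,1]$, equal to $1$ if $i\le h$.

Suppose that $k\ge k_i$ and that $f$ is a $k$-closed embedding of $B'$ in $M_{i-1}$. By Lemma 1, $f$ preserves $k_i$-types. By legality and (L1), the conditional probability that $f$ preserves the layer-$i$ colours of all tuples not contained in $A$ is
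$$(1+o(1))\Lambda_i\quad\text{if }i\le h,\qquad\qquad\Lambda_i+o(1)\quad\text{if }i>h.\tag7$$

For a given $k$, an **obstruction** for $B$ is a structure $B^+=B\sqcup Z$ such that $1\le|Z|\le k$, $\delta(Z/B)<0$, and $\delta(Z_0/B)\ge0$ for all $Z_0\subsetneq Z$. There are finitely many up to isomorphism over $B$. An embedding of $B$ fails to be $k$-closed exactly when it extends to an embedding of an obstruction.

**Lemma 4 (closed extensions).** *Let $k\ge k_i$, let $B$ be legal, and let $A\subsetneq B$ satisfy $\delta(Y/A)>0$ for all $A\subsetneq Y\subseteq B$. Typically, every $k$-closed embedding $g:A\to M_i$ extends to*
$$(\pi(B/A)+o(1))\,\mu(B/A)$$
*$k$-closed embeddings of $B$.*

*Proof.* We use induction on $i$. At level $0$ every injection is a $k$-closed embedding, and the claim is clear.

Let $i\ge1$. The hypotheses pass to $A'\subsetneq B'$. Write $\mu=\mu(B/A)$ and $\pi=\pi(B/A)$, and put
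$$\Delta=\delta(B/A),\qquad\rho=\min_{A\subsetneq Y\subseteq B}\delta(Y/A)>0.$$
Then $d(B/A)=\Delta$, and $d(B/Y)\le\Delta-\rho$ for $Y\supsetneq A$.

*Step 1: the mean.* Condition on an $M_{i-1}$ that satisfies the induction hypothesis and the bounds used for (6), with $\eta=\rho/8$. Let $g$ be a $k$-closed embedding of $A'$ in $M_{i-1}$. By Lemma 1(c), this covers every $g$ relevant at level $i$.

Let $\mathcal F$ be the set of $k$-closed embeddings of $B'$ that extend $g$. Put $N=\sum_{f\in\mathcal F}I_f$, with $I_f$ as in Lemma 3. The induction hypothesis and (7) give $\mathbb EN=(\pi+o(1))\mu$.

*Step 2: concentration.* Expand
$$\mathbb E(N-\mathbb EN)^{2p}=\sum_{f_1,\dots,f_{2p}}\mathbb E\prod_j(I_{f_j}-\mathbb EI_{f_j}).$$
Join two indices when the corresponding images of $B\setminus A$ intersect. If an index is isolated, its factor is independent of the others and the summand vanishes.

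Otherwise there are at most $p$ components. Reorder the sequence so that every index, except the first in its component, is joined to an earlier index. This costs a factor of at most $(2p)!$, and now $Y_j\ne A$ for at least $p$ indices.

Expanding the product and using $I_{f_j}\le J_j$ bounds the absolute value of the summand by $2^{2p}\prod_j\mathbb EJ_j$. Hence (6) gives
$$\mathbb E(N-\mathbb EN)^{2p}=O(n^{2p\Delta-p\rho+4p\eta})=O(n^{2p\Delta-p\rho/2}).$$
Therefore
$$\mathbb P\big(|N-\mathbb EN|>n^{\Delta-\rho/8}\big)=O(n^{-p\rho/4}).$$
We have $n^{\Delta-\rho/8}=o(\mu)$. For large $p$, a union bound shows that typically $N=(\pi+o(1))\mu$ for all $g$.

*Step 3: closedness at level $i$.* Suppose that $g$ is a $k$-closed embedding of $A$ in $M_i$. Every $f$ counted by $N$ is then an embedding of $B$, and $N$ counts all the $k$-closed embeddings that extend $g$. It remains to show that only $o(\mu)$ of the counted embeddings are not $k$-closed.

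Each of these extends to an embedding of an obstruction $B^+=B\sqcup Z$. Since $g$ is $k$-closed, this obstruction satisfies $\delta(Z/A)>0$. We claim that $d(B^+/A)<\Delta$.

For $A\subseteq Y\subseteq B^+$, (1) gives
$$\delta(B^+/Y)=\delta(B^+/B\cup Y)+\delta(B/Y)\le\delta(B^+/B\cup Y)+\delta(B/B\cap Y).$$
The first summand on the right is at most $0$, with equality only if $Z\subseteq Y$. The second is at most $\Delta$, with equality only if $B\cap Y=A$. So $\delta(B^+/Y)<\Delta$ except possibly for $Y=A\cup Z$. In that case
$$\delta(B^+/Y)=\Delta+\delta(Z/B)-\delta(Z/A)<\Delta.$$
This proves the claim. By Lemma 3 with a sufficiently small $\eta$, the finitely many such obstructions typically account for $o(\mu)$ embeddings, uniformly in $g$. ∎

We next count tuples by type. Fix $k\ge k_i$ and the lengths of $\bar x$ and $\bar y$. Let $K$ be the bound of Lemma 2 for $|\bar x|+|\bar y|$ elements, and put $\ell=\max(k,K)$. Let $\mathcal U$ be the finite set of legal $k$-types $u=(B,\bar x\bar y)$ with $|B|\le K$. Typically every tuple $\bar a\bar b$ has its type in $\mathcal U$.

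For $u\in\mathcal U$, let $A_u$ minimise $\delta$ among the subsets of $B$ that contain $\bar x$. By (2), $\delta(Y/A_u)>0$ for all $Y\subseteq B$ with $Y\not\subseteq A_u$. The minimiser is unique: another minimiser $Y\not\subseteq A_u$ would give
$$0<\delta(Y/A_u)\le\delta(Y/Y\cap A_u)\le0,$$
and the roles of the two can be exchanged.

Put $\mu_u=\mu(B/A_u)$ and $\pi_u=\pi(B/A_u)$. For an $\ell$-type $t=(D,\bar a)$, put
$$\nu(t,u)=\frac{\#\{k\text{-closed embeddings }A_u\to D\text{ with }\bar x\mapsto\bar a\}}{|\mathrm{Aut}\,u|}.$$

**Lemma 5 (type counts).** *Typically, for all $\bar a$ and all $u\in\mathcal U$, with $t=\mathrm{tp}_\ell(\bar a)$,*
$$\#\{\bar b:\mathrm{tp}_k(\bar a\bar b)=u\}=\nu(t,u)\,(\pi_u+o(1))\,\mu_u.$$
*If $A_u=B$, then $\mu_u=\pi_u=1$ and the count is exactly $\nu(t,u)$. Otherwise $\deg\mu_u>0$.*

*Proof.* By (3), the count times $|\mathrm{Aut}\,u|$ is the number of $k$-closed embeddings $f:B\to M_i$ with $f(\bar x)=\bar a$. Since $A_u$ is $k$-closed in $B$, the restriction $g=f|_{A_u}$ is $k$-closed.

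Let $D=\mathrm{cl}_\ell(\bar a)$. Every embedding $g:A_u\to M_i$ with $g(\bar x)=\bar a$ has its image $Y$ inside $D$. Otherwise, by (1) and the minimality of $\delta(A_u)$,
$$0<\delta(Y/D)\le\delta(Y/Y\cap D)\le0.$$
By Lemma 1(b), $g$ is $k$-closed in $M_i$ if and only if it is $k$-closed in $D$. So there are exactly $|\mathrm{Aut}\,u|\,\nu(t,u)$ choices of $g$. If $A_u=B$ we are done. Otherwise apply Lemma 4 to each $g$. ∎

**Lemma 6 (type probabilities).** *Let $k\ge k_i$, and let $\bar a$ be a fixed tuple with $r$ distinct entries. Let $u=(B,\bar x)$ be a legal $k$-type with the same equality pattern as $\bar a$. Then*
$$\mathbb P(\mathrm{tp}_k(\bar a)=u)=(\pi(B/\emptyset)+o(1))\,\frac{\mu(B/\emptyset)}{n^r\,|\mathrm{Aut}\,u|}.$$

*Proof.* We show by induction on $i$ that each injection $f:B\to[n]$ is a $k$-closed embedding with probability
$$(\pi(B/\emptyset)+o(1))\,n^{-|B|}\mu(B/\emptyset),\tag8$$
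uniformly in $f$. This is clear at level $0$.

By induction and (7), expression (8) gives the probability that $f$ is a $k$-closed embedding at level $i-1$ and an embedding at level $i$. We must subtract the probability that, in addition, $f$ extends to an obstruction $B^+=B\sqcup Z$. By (4), each obstruction contributes at most
$$n^{|Z|-e(B^+)+o(1)}=n^{-e(B)+\delta(Z/B)+o(1)}.$$
This is absorbed in the error of (8), because $\delta(Z/B)<0$ and $n^{-|B|}\mu(B/\emptyset)$ has degree $-e(B)$.

Now sum (8) over the $(1+o(1))n^{|B|-r}$ injections with $f(\bar x)=\bar a$, and apply (3). ∎

## 5. Elimination in layered models

In a layered model, read the second component of $\kappa_j(\bar a)$ as the truth value of $R_j(\bar a)$. The **core type** of a tuple is its type at level $\min(i,h)$. Later layers have cost $0$, so passing to the core changes neither $\delta$ nor closures.

**Proposition 7.** *For every term $s(\bar x)$ and formula $\varphi(\bar x)$ in $R_1,\dots,R_i$, there are $k$ and values $m_t\in\mathfrak M_0$, $c_t\in[0,1]$ such that typically, for all $\bar a$,*
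$$s(\bar a)=(1+o(1))m_t,\qquad\varphi(\bar a)=c_t+o(1),\qquad\text{where }t=\mathrm{tp}_k(\bar a).$$
*For terms and core formulas, the values depend only on the core type.*

*Proof.* By Lemma 2, only finitely many types matter. By Lemma 1, we may increase $k$ and add dummy variables. We treat terms and core formulas at level $\min(i,h)$, where every $\pi_u$ equals $1$.

We use induction on the expression, treating first-order $\sigma_0$-formulas first, as terms built by (T1)–(T3). Such a formula typically holds exactly when $m_t\ne0$. Its truth is therefore determined by the core type.

For uniformity, fix a type $t$. For each $n$, choose the structure in the typical event and the tuple of type $t$ that give the largest error. It suffices to prove the estimate along this sequence. If there is no such pair for some $n$, fill in the inputs of $H$ or $F$ by their nominal values, rounding group sizes up.

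*Cases without aggregation.* Cases (T1) and (F1) are immediate. Case (T2) is the definition of a tame connective, and (F2) follows from continuity. For (T4), $c+c_t+o(1)\sim c+c_t$ because $c>0$. For (F3), $m_t/(1+m_t)$ converges because $m_t$ has a limit in $[0,\infty]$.

In the remaining cases, choose $k\ge k_i$ that works for all subexpressions, and apply Lemma 5 with $t=\mathrm{tp}_\ell(\bar a)$.

*Case (T3).* For large $n$, a type $u$ is realised over $\bar a$ exactly when $\nu(t,u)>0$. All quantities are nonnegative, so
$$\sum_bs(\bar a,b)\sim\sum_u\nu(t,u)\mu_um_u,\qquad\max_bs(\bar a,b)\sim\max_{u:\,\nu(t,u)>0}m_u,$$
and likewise for the minimum. Each right side is asymptotic to a member of $\mathfrak M_0$ determined by $t$.

*Case (F4).* Let $\mathcal U_t$ consist of the $u\in\mathcal U$ on which $\chi$ holds and for which $\nu(t,u)>0$. If $\mathcal U_t$ is empty, the value is $0$. Otherwise group the entries of the list by $u\in\mathcal U_t$. By induction, this gives a clustered sequence whose centres are determined by the types $u$.

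Suppose first that $F$ is tame and the $\varphi_j$ are core. The group sizes are asymptotic to $\nu(t,u)\mu_u\in\mathfrak M$. So $F$ converges to a number determined by $t$.

Now suppose that $F$ is continuous. If $\mu_u=1$ for all $u\in\mathcal U_t$, the group sizes are the constants $\nu(t,u)$, and continuity at fixed length applies.

Otherwise, let $t_0$ be the core reduct of $t$. By Lemma 5 at the core level, the length of the list is asymptotic to some $m\in\mathfrak M_0$ with
$$m\sim\sum_{u_0}\nu(t_0,u_0)\mu_{u_0},$$
where the sum is over the core types on which $\chi$ holds.

Let $u\in\mathcal U_t$ have core reduct $u_0$. Then $A_u=A_{u_0}$, $\mu_u=\mu_{u_0}$ and $\nu(t_0,u_0)>0$. Hence $\mu_u=O(m)$. It follows that $m\to\infty$, and that each $\mu_u/m\in\mathfrak M$ has a finite limit. The proportion of group $u$ therefore tends to
$$\nu(t,u)\,\pi_u\lim_n\mu_u/m.$$
By the second continuity condition, $F$ converges to a number determined by $t$. ∎

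## 6. Proof of Theorem 1

### From a network to a layered model

By induction on $i$, we construct a layered model $M_i$ with two properties.

1. Its colours are first-order definable from its relations $R_1,\dots,R_i$, by formulas independent of $n$. All its positive costs are exponents of the network.
2. The law of these relations is within total variation distance $o(n^{-C})$ of their law in the network.

Level $0$ is trivial. Given $M_i$, write $\theta=\theta_{i+1}$ and apply Proposition 7 to $\theta$ and $1-\theta$. Treat them as terms if $R_{i+1}$ is core, and as formulas otherwise. This gives $k_{i+1}\ge k_i$ and, for each $k_{i+1}$-type $t$, approximations $\lambda(t,1)$ to $\theta$ and $\lambda(t,0)$ to $1-\theta$.

Let $T$ be the set of types $t$ for which the event "some $r_{i+1}$-tuple has type $t$" is not negligible. By Lemma 2, $T$ is finite and typically every tuple has its type in $T$.

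Each $t\in T$ is realised inside the typical event of Proposition 7 for infinitely many $n$. The sequence $\lambda(t,0)+\lambda(t,1)$ has a limit, so this limit must be $1$.

The ordinary colours of layer $i+1$ are the pairs $(t,v)\in T\times\{0,1\}$. In the core case we omit those with $\lambda(t,v)=0$, and the remaining likelihoods have degree at most $0$.

Suppose that one of them has degree $-w<0$. With non-negligible probability, some tuple then has $\min(\theta,1-\theta)=n^{-w+o(1)}$. By property 2, $w$ is an exponent of the network. So the positive costs remain non-resonant.

For $t\in T$, call $p\in[0,1]$ *accurate* if $p$ and $1-p$ approximate $\lambda(t,1)$ and $\lambda(t,0)$ with error at most $\varepsilon_n$. The error is relative in the core case and additive otherwise. Choose $\varepsilon_n\to0$ slowly enough that typically every $\theta(\bar a)$ is accurate, and that for large $n$ so is
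$$p_t=\frac{\lambda(t,1)}{\lambda(t,0)+\lambda(t,1)}.$$

Sample the atoms $R_{i+1}(\bar a)$ independently with probabilities $\theta(\bar a)$, with one modification. If $\bar a$ has type $t\in T$ and $\theta(\bar a)$ is not accurate, use $p_t$ instead. When $\bar a$ has type $t$ and the atom receives truth value $v$, assign the colour $(t,v)$ if it is ordinary, and $(\bot,v)$ otherwise.

Property (L1) holds by construction. A tuple with type in $T$ receives an exceptional colour with probability $0$, so (L2) holds. The modification is used only on a negligible event, which preserves property 2. Types are first-order definable, which preserves property 1.

### The four conclusions

By property 2, it suffices to work in $M_L$.

**(A) and (B).** Apply Proposition 7. Let the $\psi_j$ define the finitely many types within the size bound of Lemma 2. Add one formula for all remaining tuples, with an arbitrary value; typically no tuple satisfies it.

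If there are no exponents, all costs vanish and every set is closed. The type of a tuple is then the coloured structure on its entries. By induction on the level, all types and colours are quantifier-free definable.

**(C).** By Lemma 2, the empty tuple has one fixed type with probability tending to $1$. Apply Proposition 7.

**(D).** Choose $k\ge k_L$ that works for $\chi$ and $\varphi$. Outside a negligible event, $\chi(\bar a)$ holds exactly when the core type of $\bar a$ lies in a certain finite set $S$ of legal types. Lemma 6 at level $h$ gives
$$\mathbb P(\chi(\bar a))=(1+o(1))m+o(n^{-C})$$
for some $m\in\mathfrak M_0$. The sequence $n^Cm$ has a limit in $[0,\infty]$. This limit is not $0$, because $\chi(\bar a)$ is not negligible. Hence $\mathbb P(\chi(\bar a))\sim m$, and negligible events have conditional probability $o(1)$.

Consider a legal type $u$ of level $L$ whose core reduct is in $S$ and which has the equality pattern of $\bar a$. By Lemma 6, its probability is $(\pi+o(1))m_u$ for a constant $\pi$ and some $m_u\in\mathfrak M$. The same lemma, applied to the core reduct, shows that $m_u=O(m)$. So the conditional probability of $u$ converges.

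Only finitely many such $u$ exist, and typically $\varphi(\bar a)=c_u+o(1)$ when $\bar a$ has type $u$. This proves (D). ∎

## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Let $V_j$ be the $\mathbb K$-span of $1$ and those $\alpha_i$ with $i<j$. We show by induction that the exponents of the subnetwork on $R_1,\dots,R_{j-1}$ lie in $V_j$ and are non-resonant.

A relation of the first form contributes no exponent. For one of the second form, apply Section 6 and Proposition 7 to the subnetwork and the term $s_j$.

Every nonzero $m_t$ has degree in $V_j$. Indeed, (T1) and (T4) give degree $0$, and $\deg\mu_u=\delta(B/A_u)\in V_j$. The connectives $(*)$ and the operations (T3) produce only degree $0$, or sums, maxima, minima and $\mathbb K$-multiples of degrees already obtained.

Typically $\theta_j(\bar a)\sim\min(\frac12,n^{-\alpha_j}m_t)$, with $t$ in a finite set. So all exponents contributed by $R_j$ lie in $\alpha_j+V_j$. A sum of exponents that involves $q\ge1$ of them lies in $q\alpha_j+V_j$. This set contains no integer, since $\alpha_j\notin V_j$. ∎

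**Proof of Theorem 3.** We code all binary relations on a small set, an idea that goes back to [KS, SS].

Let $w_1+\dots+w_q=r$ be an integer, with $w_j\in W$. Take independent relations $U_1,\dots,U_q$ of arity $r+1$, with probabilities $\min(\frac12,n^{-w_j})$. Take a further relation $Q$ of arity $2r+1$, with probability $\frac12$. All exponents lie in $W$. Put
$$S_a=\{\bar y\in[n]^r:U_j(a,\bar y)\text{ for all }j\},\qquad Q_z=\{(\bar y,\bar y'):Q(z,\bar y,\bar y')\}.$$

Call $S\subseteq[n]^r$ *full* if every binary relation on $S$ equals $Q_z\cap S^2$ for some $z$. Equivalently, the nonempty family $\{Q_z\cap S^2:z\in[n]\}$ is closed under changing the membership of one pair. So fullness of a definable set is a first-order property.

Let $\Phi$ state that there are $a$, $\bar b$ and $z$ such that:

* $S_a$ is full and $S_a\cup\{\bar b\}$ is not; and
* $Q_z\cap S_a^2$ is the graph of a fixed-point-free involution of $S_a$.

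Take $n=2^{k^2+k}$ and let $k\to\infty$. No set of size greater than $k$ is full, because $2^{(k+1)^2}>n$. The probability that some set of size $k$ is not full is at most
$$n^{rk}\,2^{k^2}(1-2^{-k^2})^n\le n^{rk}\,2^{k^2}e^{-2^k}\to0.$$
Subsets of full sets are full. So with probability tending to $1$, the full sets are exactly those of size at most $k$.

The sizes $|S_a|$ are independent, with law $\mathrm{Bin}(n^r,n^{-r})$. Each equals $k$ with probability at least $k^{-k}/4$. Since $nk^{-k}\to\infty$, some $S_a$ has size $k$ with probability tending to $1$.

On these two events, $\Phi$ holds if and only if $k$ is even. ∎

## 8. Remarks on scope

**Quantifiers are needed in (A).** Let $R$ have probability $n^{-\alpha}$, with irrational $\alpha\in(\frac12,1)$. The formula $\exists z\,(R(x,z)\wedge R(z,y))$ holds for about $n^{3-2\alpha}$ pairs. This is $o(n^2)$, but it exceeds the $O(n^{2-\alpha})$ pairs that are equal or carry an $R$-atom. So the atomic type of a pair does not determine the formula.

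**"Tame" cannot be replaced by "admissible".** Admissibility in [KW, KW1] requires the second continuity condition only when all limiting proportions are positive. The function
$$F(\bar r)=\max(\bar r)\,\sin^2(\log\mathrm{mean}(\bar r)),\qquad F(0,\dots,0)=0,$$
is admissible. In the preceding network, $F(R(x,y):x,y:\top)=\sin^2(\alpha\log n)+o(1)$ with high probability, and this does not converge.

**More connectives in queries.** Suppose that we build further query terms using (T3) and any connectives $H$ for which coordinatewise $x_n\sim y_n$ implies $H(x_n)\sim H(y_n)$. These include the relative Lipschitz functions of [BZ]. Then (B) still holds, with deterministic sequences $m_j$ that need not lie in $\mathfrak M_0$. In Proposition 7, apply $H$ to the approximating sequences and use the displayed expressions for (T3).

**What is not covered.** Theorem 1 does not include the results of [ABCF, ABL] on real-valued features, $G(n,c/n)$, or local means at rational exponents. Nor does it include the deterministic base structures of [K, KT], arbitrary admissible functions over the dense networks of [KW1], or the $L_p$ and error estimates of [BZ].
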